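\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand\abs[1]{\lvert #1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{THMMAIN}{Theorem~\ref{thm:labels}}
\newtheorem*{claim*}{Claim}

\title{Rainbow subpaths of holes in graphs of large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A hole is an induced cycle of length at least four. A subgraph of a properly colored graph is rainbow if its vertices have distinct colors.

We prove that for all positive integers $\kappa$ and $s$, in every proper coloring of a graph with clique number at most $\kappa$ and sufficiently large chromatic number, some hole contains a rainbow path on $s$ vertices. This answers a question of Scott and Seymour. It strengthens both their theorem on rainbow induced paths and the theorem of Chudnovsky, Scott, and Seymour on long holes. The conclusion still holds if the color classes are only required to have bounded chromatic number.
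\end{abstract}
\maketitle

\section{Introduction}

A \emph{hole} of a graph is an induced cycle of length at least four. Complete graphs have no holes, so we can expect large chromatic number to force holes only when the clique number is bounded. Gy\'arf\'as~\cite{Gyarfas} conjectured that graphs of bounded clique number and sufficiently large chromatic number have long holes, and Chudnovsky, Scott, and Seymour~\cite{LongHoles} proved this. It was later shown that the long hole can be chosen to be odd~\cite{LongOdd}, and even to have a prescribed length modulo any fixed integer~\cite{Residue}. We refer to~\cite{Survey} for a survey.

A second line of work concerns the colors that appear on an induced subgraph. Fix a proper coloring of a graph $G$, which may use many more than $\chi(G)$ colors. A subgraph is \emph{rainbow} if no two of its vertices have the same color. The theorem of Gallai~\cite{Gallai} and Roy~\cite{Roy} gives a rainbow path on $\chi(G)$ vertices, and Aravind (see~\cite{Babu}) conjectured that this path can be chosen to be induced when $G$ is triangle-free. Gy\'arf\'as and S\'ark\"ozy~\cite{GS} found long rainbow induced paths in graphs of girth at least five and large chromatic number. Scott and Seymour~\cite{Rainbow} then found them in all graphs of bounded clique number and large chromatic number. On the other hand, Kierstead and Trotter~\cite{KT} showed that such graphs need not contain a rainbow $K_{1,3}$.

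Thus a colored graph of bounded clique number and large chromatic number has both a long hole and a long rainbow induced path. There are two natural ways to combine these conclusions.
\begin{itemize}
\item Must the graph contain a rainbow hole?
\item Must it contain a hole with a long rainbow subpath?
\end{itemize}

The first question has a negative answer, which we recall in Section~\ref{sec:example}. The second was asked by Scott and Seymour~\cite{Rainbow}, and to our knowledge it has remained open. We answer it affirmatively.

\begin{theorem}\label{thm:main}
For all positive integers $\kappa$ and $s$, there is an integer $c$ with the following property. If $G$ is a graph with $\omega(G)\le \kappa$ and $\chi(G)>c$, then in every proper coloring of $G$, some hole contains a rainbow path on $s$ vertices.
\end{theorem}

Our proof does not need the color classes to be stable. A \emph{$w$-labelling} of $G$ is a function $\phi:V(G)\to\mathbb{N}$ such that the vertices with any one label induce a subgraph of chromatic number at most $w$. A subgraph is again called \emph{rainbow} if its vertices have distinct labels. Theorem~\ref{thm:main} is the case $w=1$ of the next statement.

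\begin{theorem}\label{thm:labels}
For all positive integers $\kappa$, $s$, and $w$, there is an integer $c$ with the following property. If $G$ is a graph with $\omega(G)\le \kappa$ and $\chi(G)>c$, then for every $w$-labelling of $G$, some hole contains a rainbow path on $s$ vertices.
\end{theorem}

Theorem~\ref{thm:main} contains the main theorems of~\cite{LongHoles} and~\cite{Rainbow}, and our proof invokes neither of them. We argue by compactness, and we do not obtain an explicit value of $c$.

We start from the method of Kwon and Lian~\cite{KL} for group-labelled graphs. They take levelings one inside another, so that one highly chromatic core is attached to many disjoint connecting regions, and then apply the pigeonhole principle to the labels that these regions supply. Nested levelings were used earlier for digraphs in~\cite{Aboulker,Steiner}. In our setting, each leveling supplies a neighbor with a new label to every vertex of the core, unless a single leveling already supplies many. We show that if the desired hole does not exist, then a set of $s$ vertices dominates all of these neighbors at once. The pigeonhole principle then yields a vertex $x$ and a highly chromatic set in which every vertex has common neighbors with $x$ of many different labels. This leaves enough freedom to build a hole one vertex at a time, with a new label at each step.

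Two further sources should be credited. Lemmas~\ref{lem:later} and~\ref{lem:tail} adapt the grading and path-extension arguments of Scott and Seymour~\cite{Rainbow}. The construction of the hole in Section~\ref{sec:hole} follows the scheme of cables, multicovers, and ticks from~\cite{LongHoles}, which was developed further in~\cite{LongOdd,Residue}. That scheme chooses neighbors with no control over their labels. We make it work here by means of the \emph{strong sets} introduced in Section~\ref{sec:covers}.

Section~\ref{sec:prelim} fixes notation and sets up the compactness argument. Section~\ref{sec:example} gives the example without rainbow cycles. In Section~\ref{sec:paths}, we construct rainbow induced paths that lead into a set of large chromatic number. In Section~\ref{sec:covers}, we use nested levelings to find covers with many labels, and in Section~\ref{sec:hole}, we prove Theorem~\ref{thm:labels}.

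\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\ldots,m\}$. Graphs are simple, and they are finite except for the ultraproducts defined below. Let $G$ be a graph. We write $N(v)$ for the set of neighbors of a vertex $v$, and $\chi(X)$ for $\chi(G[X])$. A set $X$ is \emph{connected} if $G[X]$ is connected, and a \emph{component} of $X$ is the vertex set of a component of $G[X]$. An \emph{$h$-clique} is a clique with $h$ vertices.

Two disjoint sets $X$ and $Y$ are \emph{complete} if all edges between them are present, and \emph{anticomplete} if there are no edges between them. We use the same words for vertices and subgraphs. A set $B$ \emph{covers} a set $C$ if $B\cap C=\emptyset$ and every vertex of $C$ has a neighbor in $B$. A \emph{connector} for $C$ is a pair $(A,B)$ such that
\begin{itemize}
\item $A$ is connected and anticomplete to $C$, and
\item $A$ covers $B$, and $B$ covers $C$.
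\end{itemize}
A connector for $C$ is also a connector for every subset of $C$.

Let $U$ be connected and let $u\in U$. The \emph{leveling} of $U$ from $u$ is the sequence $(L_0,L_1,\ldots)$, where $L_i$ consists of the vertices at distance $i$ from $u$ in $G[U]$. Coloring the even and odd levels separately shows that $\chi(L_k)\ge \chi(U)/2$ for some $k$. If $k\ge 2$, then $(L_0\cup\cdots\cup L_{k-2},\,L_{k-1})$ is a connector for $L_k$.

We use Ramsey's theorem~\cite{Ramsey} and the Gallai--Roy theorem~\cite{Gallai,Roy}. The latter states that every orientation of a graph of chromatic number at least $n$ has a directed path on $n$ vertices. The following observation closes paths into holes.

\begin{lemma}\label{lem:close}
Let $P$ be an induced path in a graph $G$. Let $D$ be a connected set, disjoint from $V(P)$, in which both ends of $P$ have neighbors. If a subpath $Q$ of $P$ is anticomplete to $D$, then some hole of $G$ contains $Q$.
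\end{lemma}
\begin{proof}
Let $P'$ be the minimal subpath of $P$ that contains $Q$ and whose ends both have neighbors in $D$. The interior of $P'$ contains $Q$ and is anticomplete to $D$, and the ends of $P'$ are non-adjacent. Join these ends by a shortest path with interior in $D$. Its union with $P'$ is a hole.
\end{proof}

\subsection{Limit counterexamples}

Fix positive integers $\kappa$, $s$, $w$, and $\tau$. We call a pair $(G,\phi)$ \emph{bad} if
\begin{itemize}
\item $\omega(G)\le\kappa$ and $\phi$ is a $w$-labelling of $G$,
\item no hole of $G$ contains a rainbow path on $s$ vertices, and
\item every induced subgraph of $G$ with clique number less than $\kappa$ has chromatic number at most $\tau$.
\end{itemize}

Let $(G,\phi)$ be the ultraproduct of a sequence of bad pairs $(G_n,\phi_n)$ with respect to a non-principal ultrafilter on $\mathbb{N}$. We recall the facts we need; see~\cite{Goldblatt} for background. A vertex of $G$ is a sequence of vertices $v_n\in V(G_n)$, where two sequences are identified if they agree for almost all $n$. Sequences of sets, functions, or paths define \emph{internal} sets, functions, or paths of $G$ in the same way, and sequences of non-negative integers define \emph{hyperintegers}. All vertex sets, functions, and paths of $G$ in this paper are internal.

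By \L o\'s's theorem, statements about finite graphs apply to $G$, with hyperintegers in place of integers. For instance, $(G,\phi)$ is bad, $\chi(X)$ and $\abs{\phi(X)}$ are hyperintegers for every set $X$, the length of a path is a hyperinteger, and a hyperinteger-valued function on a non-empty set attains its maximum and minimum.

A hyperinteger is \emph{finite} if it is an ordinary integer, and \emph{infinite} otherwise. The words ``integer'' and ``finitely many'' keep their ordinary meanings. A set $X$ is \emph{small} if $\chi(X)$ is finite, and \emph{large} otherwise. These notions are not internal, and we never use them to define a set of vertices.

We call $(G,\phi)$ a \emph{limit counterexample} if $V(G)$ is large. Every large subset of a limit counterexample induces another limit counterexample. We will prove Theorem~\ref{thm:labels} by showing that limit counterexamples do not exist.

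\begin{lemma}\label{lem:basic}
The following hold in a limit counterexample $(G,\phi)$.
\begin{enumerate}
\item A union of finitely many small sets is small. Every large set has a large component and contains a $\kappa$-clique.
\item The neighborhood of every vertex is small, and so is the set of vertices with any given label.
\item Every leveling of a large connected set has a large level $L_k$, and $k\ge2$. In particular, every large set contains sets $A,B,C$ such that $C$ is large and $(A,B)$ is a connector for $C$.
\item Let $C$ be large and let $f$ be a hyperinteger-valued function on $C$. There is a large set $C'\subseteq C$ such that $f$ is either finite at every vertex of $C'$ or infinite at every vertex of $C'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The chromatic number is subadditive and is attained on a component. A set with no $\kappa$-clique has chromatic number at most $\tau$, and neighborhoods are such sets. This gives (1) and (2). Statement (3) follows, since $L_0$ and $L_1$ are small.

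For (4), let $r$ be the least hyperinteger such that $\chi(\{v\in C:f(v)\le r\})\ge\chi(C)/2$. Then both $\{v\in C:f(v)\le r\}$ and $\{v\in C:f(v)\ge r\}$ are large. Take the first set if $r$ is finite, and the second otherwise.
\end{proof}

We use (1) and (2) without further mention. They allow us to remove finitely many vertices, neighborhoods, and label classes from a large set while keeping it large.

\section{Colored graphs without rainbow cycles}\label{sec:example}

The following known example shows that the whole hole in Theorem~\ref{thm:main} cannot be required to be rainbow; see~\cite{KT,Rainbow}. We include its short proof.

\begin{lemma}
For every positive integer $t$, there is a triangle-free graph of chromatic number more than $t$ with a proper coloring in which no cycle is rainbow.
\end{lemma}
\begin{proof}
The vertices are the triples $(a,b,c)$ with $1\le a<b<c\le n$, and $(a,b,c)$ is adjacent to $(b,c,d)$ whenever $a<b<c<d$. If $n$ is sufficiently large, then by Ramsey's theorem, every assignment of $t$ colors to the triples is constant on the triples of some $4$-element set. So the chromatic number exceeds $t$.

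Give $(a,b,c)$ the color $b$. This coloring is proper. In any cycle, choose a vertex $(a,b,c)$ with $a$ minimum. Both of its neighbors on the cycle have color $c$. Hence the cycle is not rainbow and is not a triangle.
\end{proof}

\section{Lemmas on finding rainbow paths that lead into large sets}\label{sec:paths}

Throughout this section, $(G,\phi)$ is a limit counterexample. We first show that the vertices of a large set cannot be ordered so that every vertex sees few labels among its later neighbors.

\begin{lemma}\label{lem:later}
Let $C$ be a large set, and let $t$ be a hyperinteger-valued function on $C$ such that $t^{-1}(r)$ is small for every $r$. Call $x$ \emph{later} than $v$ if $t(x)>t(v)$. For every positive integer $m$, there is a vertex of $C$ whose later neighbors in $C$ have more than $m$ distinct labels.
\end{lemma}
\begin{proof}
Suppose not. Then there are functions $\sigma_1,\ldots,\sigma_m$ on $C$ such that for every $v\in C$, the label of each later neighbor of $v$ is one of $\sigma_1(v),\ldots,\sigma_m(v)$.

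Choose a maximal set $I\subseteq[m]$ such that all $\sigma_i$ with $i\in I$ are constant on some large set $C_1\subseteq C$. Obtain a large set $C_2$ from $C_1$ by deleting the vertices whose label is one of these constants. Let $\mathcal{F}$ consist of the functions $t$, $\phi$, and $\sigma_i$ for $i\in[m]\setminus I$. For each $f\in\mathcal{F}$, every subset of $C_2$ on which $f$ is constant is small. For $f=\sigma_i$, this follows from the maximality of $I$. By Lemma~\ref{lem:basic}(3), there are $A,B,F\subseteq C_2$ such that $F$ is large and $(A,B)$ is a connector for $F$.

Let $\Delta=2m+1$ and $\ell=2\Delta(s+1)$. We claim that $G[F]$ has a path $P$ on $\Delta^{\ell}$ vertices, not necessarily induced, on which every $f\in\mathcal{F}$ is injective. For each $f\in\mathcal{F}$, the edges of $G[F]$ whose ends have the same $f$-value form a graph of finite chromatic number. Indeed, this chromatic number is attained on one of the sets $F\cap f^{-1}(r)$, which is small. Orient all remaining edges in the direction of increasing $t$, and classify them by recording, for each $f\in\mathcal{F}$, whether $f$ increases or decreases along the edge. There are finitely many classes. The chromatic number of a union of graphs is at most the product of their chromatic numbers, so some class forms a graph of infinite chromatic number. By the Gallai--Roy theorem, this class contains a directed path on $\Delta^\ell$ vertices. Every $f\in\mathcal{F}$ is strictly monotone along this path, which proves the claim.

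Next, we show that every vertex $y\in C_2$ has at most $\Delta$ neighbors on $P$. At most $m$ of them are later than $y$, because $P$ is rainbow. At most one of them has the same $t$-value as $y$. If $y$ is later than a neighbor $x$ on $P$, then $\phi(y)=\sigma_i(x)$ for some $i$, and $i\notin I$ by the definition of $C_2$. As $\sigma_i$ is injective on $P$, there are at most $m$ such vertices $x$.

In particular, $G[V(P)]$ is a connected graph with $\Delta^\ell$ vertices and maximum degree at most $\Delta$. It therefore has an induced path $P'$ on $\ell$ vertices. Let $b,b'\in B$ be neighbors of the two ends of $P'$, and let $D=A\cup\{b,b'\}$. The set $D$ is connected, and at most $2\Delta$ vertices of $P'$, including both ends, have neighbors in $D$. Hence some $s$-vertex subpath of $P'$ is anticomplete to $D$. This subpath is rainbow, and it lies on a hole by Lemma~\ref{lem:close}, a contradiction.
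\end{proof}

We now grow a rainbow induced path one vertex at a time, keeping a large set of vertices reachable beyond its end.

\begin{lemma}\label{lem:tail}
Let $\ell$ be a positive integer, let $R$ be a large connected set, and let $u\notin R$ have a neighbor in $R$. There are an induced path $P$ in $G[R\cup\{u\}]$ starting at $u$ and a large connected set $R'\subseteq R\setminus V(P)$ such that
\begin{itemize}
\item the last $\ell$ vertices of $P$ belong to $R$ and have distinct labels, and
\item the last vertex of $P$ is the unique vertex of $P$ with a neighbor in $R'$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $L_k$ be a large level in the leveling of $R\cup\{u\}$ from $u$, where $k\ge2$. Call an induced path \emph{admissible} if its first vertex is in $L_{k-1}$, all its other vertices are in $L_k$, and its first $\ell$ vertices in $L_k$ have distinct labels. If it has fewer than $\ell$ vertices in $L_k$, we require all of them to have distinct labels. For an admissible path $Q$, let $S(Q)$ be the set of vertices $v\in L_k\setminus V(Q)$ such that some admissible path begins with $Q$ and ends at $v$. We also allow $Q$ to be empty, in which case $S(Q)=L_k$.

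We show that for each $j\in\{0,1,\ldots,\ell+1\}$, there is such a path $Q$ with $j$ vertices for which $S(Q)$ is large. This holds for $j=0$. Suppose that it holds for a path $Q$ with $j\le \ell$ vertices. Let $C$ be the set of vertices of $S(Q)$ that are non-adjacent to the last vertex of $Q$, where $C=L_k$ if $j=0$. Then $C$ is large and anticomplete to $Q$.

Let $Q_1,Q_2,\ldots$ enumerate the admissible paths obtained by appending one vertex to $Q$. Each $v\in C$ belongs to some $S(Q_r)$; let $t(v)$ be the least such $r$. Suppose that every $S(Q_r)$ is small. By Lemma~\ref{lem:later}, some $v\in C$ has later neighbors in $C$ with more than $\ell$ labels. Let $r=t(v)$, and let $T$ be an admissible path that begins with $Q_r$ and ends at $v$. Choose a later neighbor $x\in C$ of $v$ whose label differs from those of the first $\ell$ vertices of $T$ in $L_k$.

Since $t(x)>r$, we have $x\notin S(Q_r)$. Also $x\notin V(Q_r)$, by the definition of $C$. Hence $x$ is not on $T$. Follow $T$ up to the first neighbor of $x$, and then append $x$. The resulting path is admissible, and it begins with $Q_r$ because $x$ is anticomplete to $Q$. So $x\in S(Q_r)$, a contradiction. Thus some $S(Q_r)$ is large, completing the induction.

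Take $Q$ with $\ell+1$ vertices such that $S(Q)$ is large, and let $R'$ be a large component of $S(Q)$. By the definition of $S(Q)$, the last vertex of $Q$ has a neighbor in $R'$, and no other vertex of $Q$ does. Let $P$ consist of a shortest path in $G[R\cup\{u\}]$ from $u$ to the first vertex of $Q$, followed by $Q$. The levels $L_0,\ldots,L_{k-2}$ are anticomplete to $L_k$, so $P$ and $R'$ are as required.
\end{proof}

No connector can close the rainbow part of such a path into a hole. This restricts any finite family of connectors simultaneously.

\begin{corollary}\label{cor:dominate}
Let $m$ be a positive integer, and let $(A_1,B_1),\ldots,(A_m,B_m)$ be connectors for a large set $C$. There are a set $Q\subseteq C$ of $s$ vertices and a large set $R\subseteq C$, anticomplete to $Q$, such that every vertex of $B_1\cup\cdots\cup B_m$ with a neighbor in $R$ has a neighbor in $Q$.
\end{corollary}
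\begin{proof}
We may assume that $C$ is connected. Choose $v\in C$, and for each $i\in[m]$ choose a neighbor $b_i\in B_i$ of $v$. Let $R_0$ be a large component of $C\setminus\bigcup_{i\in[m]}N(b_i)$. Let $P_0$ be a shortest path in $G[C]$ from $v$ to a vertex $u$ that has a neighbor in $R_0$. Since $v\notin R_0$, this path is disjoint from $R_0$, and only its last vertex has neighbors in $R_0$.

Apply Lemma~\ref{lem:tail} to $R_0$ and $u$ with $\ell=s+1$, and let $P_1$ and $R$ be the resulting path and large connected set. Then $P=P_0\cup P_1$ is an induced path. Let $Q$ consist of the $s$ vertices immediately preceding the last vertex of $P$. They form a rainbow path in $G[R_0]$ that is anticomplete to $R$.

Suppose that $b\in B_i$ has a neighbor in $R$ and none in $Q$. The set $D=A_i\cup\{b_i,b\}\cup R$ is connected, disjoint from $V(P)$, and anticomplete to $Q$. Both ends of $P$ have neighbors in $D$. By Lemma~\ref{lem:close}, some hole contains $G[Q]$, a contradiction.
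\end{proof}

\section{Finding covers with many labels}\label{sec:covers}

We continue to work in a limit counterexample $(G,\phi)$. The next lemma takes levelings one inside another, as in~\cite{KL}.

\begin{lemma}\label{lem:nested}
Let $U$ be a large set and let $M$ be a positive integer. There are a large set $C\subseteq U$ and finitely many connectors $(A_i,B_i)$ for $C$, all contained in $U$, such that every vertex of $C$ has neighbors with at least $M$ distinct labels in $\bigcup_i B_i$.
\end{lemma}
\begin{proof}
We try to construct large sets $U=C_0\supseteq C_1\supseteq\cdots\supseteq C_M$. Given $C_{i-1}$, use Lemma~\ref{lem:basic}(3) to find $A_i,B,F\subseteq C_{i-1}$ such that $F$ is large and $(A_i,B)$ is a connector for $F$.

Suppose that for some label $\lambda_i$, the set $B_i=B\cap\phi^{-1}(\lambda_i)$ covers a large subset of $F$. Let $C_i$ be obtained from this subset by deleting the vertices with label $\lambda_i$. If this happens at all $M$ steps, then $\lambda_1,\ldots,\lambda_M$ are distinct, and $C=C_M$ satisfies the lemma.

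So assume that at step $i$, no label class of $B$ covers a large subset of $F$. Apply Lemma~\ref{lem:basic}(4) to the function $f(v)=\abs{\phi(N(v)\cap B)}$ on $F$, and let $F'$ be the resulting large set. If $f$ is infinite on $F'$, then $C=F'$ and the single connector $(A_i,B)$ satisfy the lemma.

Otherwise, $f$ is finite on $F'$. Apply Corollary~\ref{cor:dominate} to $F'$ and $(A_i,B)$, and obtain $Q,R\subseteq F'$. The vertices of $B$ with a neighbor in $Q$ cover $R$. They have only finitely many labels, because $Q$ is a finite subset of $F'$. Hence one label class of $B$ covers a large subset of $R$, a contradiction.
\end{proof}

For a positive integer $h$, an \emph{$h$-cover} is a triple $(X,B,C)$ of pairwise disjoint sets such that
\begin{itemize}
\item $X$ is an $h$-clique that is complete to $B$ and anticomplete to $C$, and
\item $C$ is large, and $\abs{\phi(N(v)\cap B)}$ is infinite for every $v\in C$.
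\end{itemize}
If $x\in X$, then $(\{x\},B)$ is a connector for $C$. A set \emph{contains} the $h$-cover if it contains $X\cup B\cup C$.

\begin{lemma}\label{lem:onecover}
Every large set contains a $1$-cover.
\end{lemma}
\begin{proof}
Let $U$ be large. Let $r$ be the largest hyperinteger for which there are $x\in U$ and $C\subseteq U$, anticomplete to $x$, such that $\chi(C)\ge r$ and every vertex of $C$ has neighbors with at least $r$ labels in $N(x)\cap U$. If $r$ is infinite, then $(\{x\},N(x)\cap U,C)$ is a $1$-cover. So it suffices to prove that $r\ge m$ for every positive integer $m$.

Apply Lemma~\ref{lem:nested} with $M=sm$, and apply Corollary~\ref{cor:dominate} to the resulting connectors. We obtain $Q,R\subseteq U$. Each $v\in R$ has neighbors in $U$ with at least $sm$ distinct labels, all of which have neighbors in $Q$. As $\abs{Q}=s$, some vertex $x(v)\in Q$ has common neighbors with $v$ in $U$ of at least $m$ labels. The function $x(v)$ is constant on a large subset of $R$, and $R$ is anticomplete to $Q$. Hence $r\ge m$.
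\end{proof}

There is no $\kappa$-cover, since $\omega(G)\le\kappa$. Let $h\ge1$ be the largest integer such that every large set contains an $h$-cover. Some large set contains no $(h+1)$-cover, and we replace $G$ by the subgraph induced on this set. From now on, therefore, $(G,\phi)$ is a limit counterexample in which
\begin{equation}\label{eq:h}
\text{every large set contains an $h$-cover, and there is no $(h+1)$-cover.}
\end{equation}

The \emph{strength} of a set $B$ is the largest hyperinteger $r$ such that
\[
\chi\big(\{v\in V(G):\abs{\phi(N(v)\cap B)}\ge r\}\big)\ge r.
\]
We say that $B$ is \emph{strong} if its strength is infinite, and \emph{weak} otherwise. Equivalently, $B$ is strong if there is a large set $C$ such that $\abs{\phi(N(v)\cap B)}$ is infinite for every $v\in C$. We call such a set $C$ a \emph{witness} for $B$. Finally, $B$ \emph{strongly covers} $C$ if $B\cap C=\emptyset$ and $N(v)\cap B$ is strong for every $v\in C$.

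\begin{lemma}\label{lem:weak}
The following hold.
\begin{enumerate}
\item Subsets of weak sets are weak, and a union of finitely many weak sets is weak.
\item A set with finitely many labels is weak.
\item A set that is complete to an $(h+1)$-clique is weak.
\item If $B$ strongly covers a large set $C$ and $B$ is the union of finitely many sets, then one of these sets strongly covers a large subset of $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part of (1) is immediate, and so is (2). Suppose that $B_1\cup\cdots\cup B_m$ has a witness $C$. Assign to each $v\in C$ an index $i$ maximizing $\abs{\phi(N(v)\cap B_i)}$. This maximum is infinite. Some index $i$ is assigned to a large set of vertices, and this set is a witness for $B_i$. This proves (1).

Suppose that $B$ is complete to an $(h+1)$-clique $X$ and has a witness $C$. Delete from $C$ the vertices of $X$ and all their neighbors, which include $B$. The remaining set forms an $(h+1)$-cover with $X$ and $B$, contrary to~\eqref{eq:h}. This proves (3).

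For (4), let $B=B_1\cup\cdots\cup B_m$. Assign to each $v\in C$ an index $i$ maximizing the strength of $N(v)\cap B_i$. By (1), this strength is infinite. Again, some index is assigned to a large set of vertices.
\end{proof}

Thus we can choose a vertex from a strong set while avoiding finitely many labels and finitely many weak sets. The last lemma of this section provides covers in which such choices are available at every vertex.

\begin{lemma}\label{lem:strongcover}
Every large set contains an $h$-cover $(X,B,C)$ such that $B$ strongly covers $C$.
\end{lemma}
\begin{proof}
By~\eqref{eq:h}, the given set contains an $h$-cover $(X,B,F)$. Apply Lemma~\ref{lem:basic}(4) to the function that maps $v\in F$ to the strength of $N(v)\cap B$. We obtain a large set $C\subseteq F$ such that either $B$ strongly covers $C$, in which case we are done, or $N(v)\cap B$ is weak for every $v\in C$.

Assume the latter. Choose $x\in X$, apply Corollary~\ref{cor:dominate} to $C$ and the connector $(\{x\},B)$, and obtain $Q,R\subseteq C$. The set $B'=\bigcup_{q\in Q}(N(q)\cap B)$ is weak by Lemma~\ref{lem:weak}(1). However, $N(v)\cap B\subseteq B'$ for every $v\in R$. So $R$ is a witness for $B'$, a contradiction.
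\end{proof}

\section{Finding a rainbow hole}\label{sec:hole}

In this section, $(G,\phi)$ is a limit counterexample satisfying~\eqref{eq:h}. We reach a contradiction by constructing a long hole that is entirely rainbow. There are two constructions, and we treat one of them first as a separate lemma.

A \emph{multicover} consists of a finite family $((x_i,Y_i):i\in I)$ and a large set $C$ such that
\begin{itemize}
\item the vertices $x_i$ are pairwise non-adjacent, have distinct labels, and are anticomplete to $C$,
\item each $Y_i$ is a stable set that is complete to $x_i$ and anticomplete to $x_j$ for all $j\ne i$, and
\item each $Y_i$ strongly covers $C$.
\end{itemize}
Its \emph{length} is $\abs{I}$. A \emph{refinement} of it is a multicover obtained by replacing $I$, the sets $Y_i$, and $C$ with subsets. By Lemma~\ref{lem:weak}(4), whenever some $Y_i$ is a union of finitely many sets, there is a refinement of the same length in which $Y_i$ is replaced with one of them.

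\begin{lemma}\label{lem:multicover}
There is an integer $n$ such that no multicover has length $n$.
\end{lemma}
\begin{proof}
Suppose that there are arbitrarily long multicovers. A \emph{hub} of a multicover is a clique, possibly empty, that is complete to every $Y_i$. Let $p$ be the largest integer such that there are arbitrarily long multicovers with a hub of size $p$. It exists because $\omega(G)\le\kappa$. Choose a positive integer $m$ such that no multicover of length $m$ has a hub of size $p+1$.

\begin{claim*}
For every positive integer $n$, there is an integer $n'$ with the following property. Let $((x_i,Y_i):i\in I)$ and $C$ form a multicover of length $n'$ with a hub $K$ of size $p$, and let $S$ be a finite set of labels. Then there are a refinement $((x_i,Y_i'):i\in J)$, $C'$ of length $n$, a vertex $a\in C$, and vertices $b_i\in Y_i$ for $i\in J$ such that
\begin{itemize}
\item[(a)] the vertices $b_i$ are pairwise non-adjacent and are all adjacent to $a$,
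\item[(b)] the labels of $a$ and the vertices $b_i$ are distinct and do not belong to $S$, and
\item[(c)] $\{a\}\cup\{b_i:i\in J\}$ is anticomplete to $C'\cup\bigcup_{i\in J}Y_i'$.
\end{itemize}
\end{claim*}

To prove the claim, let $n_1=2mn$. By Ramsey's theorem, there is an integer $n_2$ such that any $n_2$ vertices of $G$ include $n_1$ pairwise non-adjacent ones. Let $n'=\kappa n_2$.

Choose a $\kappa$-clique $W\subseteq C$ with no label in $S$. Every vertex of $Y_i$ has a non-neighbor in $W$. Refining once for each $i$, we find subsets $Y_i'\subseteq Y_i$, each anticomplete to some vertex of $W$, that strongly cover a common large set $C'\subseteq C$. Some $a\in W$ is anticomplete to $Y_i'$ for at least $n_2$ indices $i$, and we keep only these indices. Each set $N(a)\cap Y_i$ is strong, so we can choose $b_i\in N(a)\cap Y_i$ satisfying (b). We then keep only $n_1$ indices for which the vertices $b_i$ are pairwise non-adjacent.

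Since $Y_i$ is stable and $b_i\notin Y_i'$, the vertex $b_i$ is anticomplete to $Y_i'$. Refine once for each ordered pair $(i,j)$ of distinct remaining indices, so that $Y_j'$ becomes complete or anticomplete to $b_i$. Draw an arc from $i$ to $j$ in the first case. The set $K\cup\{b_i\}$ is a clique of size $p+1$, so by the choice of $m$, fewer than $m$ arcs leave $i$. The underlying graph of this digraph is therefore $2m$-colorable, and it has a stable set $J$ of size $n$. Finally, delete $a$ and all neighbors of $a$ and of the vertices $b_i$ from $C'$. Now (a), (b), and (c) hold, which proves the claim.

Let $n=s+1$. Start with a sufficiently long multicover having a hub of size $p$, and apply the claim $n$ times, each time to the refinement obtained in the previous step. Each time, let $S$ consist of the labels of all vertices $x_i$ and of all vertices chosen so far. We may assume that the final index set is $[n]$. Let $a^j$ and $b^j_i$, for $i\in[n]$, be the vertices given by the $j$-th application. By (c), vertices given by different applications are non-adjacent. Hence
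\[
x_1,\ b^1_1,\ a^1,\ b^1_2,\ x_2,\ b^2_2,\ a^2,\ b^2_3,\ \ldots,\ x_n,\ b^n_n,\ a^n,\ b^n_1
\]
are, in order, the vertices of a hole of length $4n$. By (b), this hole is rainbow, a contradiction.
\end{proof}

\begin{THMMAIN}
For all positive integers $\kappa$, $s$, and $w$, there is an integer $c$ with the following property. If $G$ is a graph with $\omega(G)\le \kappa$ and $\chi(G)>c$, then for every $w$-labelling of $G$, some hole contains a rainbow path on $s$ vertices.
\end{THMMAIN}

\begin{proof}
Fix $s$ and $w$, and suppose that $\kappa$ is the least integer for which the statement fails. Then $\kappa\ge2$. Let $\tau$ be a value of $c$ that works for $\kappa-1$. There are bad pairs of arbitrarily large chromatic number, and an ultraproduct of such pairs is a limit counterexample. As explained in Section~\ref{sec:covers}, there is then a limit counterexample $(G,\phi)$ satisfying~\eqref{eq:h} for some $h\ge1$.

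Let $n$ be as in Lemma~\ref{lem:multicover}, and let $t=s+1$. By Ramsey's theorem, there is an integer $T$ such that whenever the pairs in $[T]$ are given types from $\{0,1,\ldots,h\}$, there are either $t$ indices whose pairs all have type $0$, or $n$ indices whose pairs all have the same positive type.

We construct large sets $V(G)=C_0\supseteq C_1\supseteq\cdots\supseteq C_T$. At step $j$, we also define an $h$-clique $X_j=\{x_j^1,\ldots,x_j^h\}$, a set $N_j$, and sets $Y_i^j\subseteq N_i$ for $i\in[j]$, each of which strongly covers $C_j$.

By Lemma~\ref{lem:strongcover}, $C_{j-1}$ contains an $h$-cover $(X_j,N_j,C)$ such that $N_j$ strongly covers $C$. Delete from $C$ every vertex whose label occurs in $X_j$, and let $Y_j^j=N_j$. Now consider $i=1,\ldots,j-1$ in turn. Let $Z_{i,j}$ be the set of vertices of $Y_i^{j-1}$ that are not complete to $X_j$. Applying Lemma~\ref{lem:basic}(4) to the strength of $N(v)\cap Z_{i,j}$, we can replace $C$ with a large subset for which one of the following holds.
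\begin{itemize}
\item The set $N(v)\cap Z_{i,j}$ is weak for every $v\in C$. Then we give $(i,j)$ type $0$, and let $Y_i^j=Y_i^{j-1}\setminus Z_{i,j}$. This set is complete to $X_j$, and it strongly covers $C$ by Lemma~\ref{lem:weak}(1).
\item The set $Z_{i,j}$ strongly covers $C$. By Lemma~\ref{lem:weak}(4), there is $\alpha\in[h]$ such that $Y_i^{j-1}\setminus N(x_j^\alpha)$ strongly covers a large subset of $C$. We give $(i,j)$ type $\alpha$, let $Y_i^j=Y_i^{j-1}\setminus N(x_j^\alpha)$, and replace $C$ with this subset.
\end{itemize}
Let $C_j$ be the set $C$ at the end of this process. This completes step $j$. Observe that for $i<j$, the sets $X_j$, $N_j$, and $C_j$ lie in $C_i$. In particular, they are anticomplete to $X_i$ and contain no label that occurs in $X_i$.

First, suppose that all pairs in an $n$-element set $I\subseteq[T]$ have the same type $\alpha\ge1$. Each $Y_i^T$ lies in a neighborhood, so it is the union of at most $\tau$ stable sets. By Lemma~\ref{lem:weak}(4), there are stable sets $Y_i\subseteq Y_i^T$, for $i\in I$, that strongly cover a common large set $C\subseteq C_T$. The set $Y_i$ is anticomplete to $x_j^\alpha$ for $j\in I$ with $j>i$, by the definition of type $\alpha$. The same holds for $j<i$, by the observation above. So $((x_i^\alpha,Y_i):i\in I)$ and $C$ form a multicover of length $n$, contrary to Lemma~\ref{lem:multicover}.

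Hence there are indices $i_1<\cdots<i_t$ whose pairs all have type $0$. For brevity, write
\[
M_a=N_{i_a}\ \text{ for } a\in[t],\qquad Z_a=Z_{i_a,i_{a+1}}\subseteq M_a\ \text{ for } a\in[t-1].
\]
Choose $x\in X_{i_1}$ and $v\in C_T$. Their labels are distinct. The set $N(v)\cap Y_{i_1}^T$ is strong, so it contains a vertex $y$ whose label differs from those of $x$ and $v$. Note that $y$ is complete to $X_{i_a}$ for every $a\in[t]$. We have the following three properties.
\begin{itemize}
\item[(i)] For $a\in[t]$, the set $N(y)\cap M_a$ is weak.
\item[(ii)] For $a\in[t-1]$ and $z\in M_{a+1}$, the set $N(z)\cap Z_a$ is strong.
\item[(iii)] For $a\in[t-1]$ and $z\in \{v\}\cup\bigcup_{b\ge a+2}M_b$, the set $N(z)\cap Z_a$ is weak.
\end{itemize}
Property (i) follows from Lemma~\ref{lem:weak}(3), since $N(y)\cap M_a$ is complete to the $(h+1)$-clique $X_{i_a}\cup\{y\}$. For (ii) and (iii), let $i=i_a$ and $j=i_{a+1}$. If $z\in N_j$, then $z\in C_{j-1}$, so $N(z)\cap Y_i^{j-1}$ is strong. The part of this set outside $Z_{i,j}$ is complete to the $(h+1)$-clique $X_j\cup\{z\}$, and is therefore weak. This proves (ii). The vertices $z$ in (iii) belong to $C_j$, so (iii) holds because $(i,j)$ has type $0$.

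We now choose $z_t,z_{t-1},\ldots,z_1$ in this order, with $z_a\in M_a$. The set $N(v)\cap M_t$ is strong. By (i) and Lemma~\ref{lem:weak}, it contains a vertex $z_t$ that is non-adjacent to $y$ and whose label differs from those of $x$, $v$, and $y$. Suppose that $a<t$ and that $z_{a+1},\ldots,z_t$ have been chosen. By (ii), the set $N(z_{a+1})\cap Z_a$ is strong. By (i), (iii), and Lemma~\ref{lem:weak}, it contains a vertex $z_a$ that is non-adjacent to $y$, to $v$, and to $z_{a+2},\ldots,z_t$, and whose label has not been used so far.

The vertex $x$ is adjacent to $z_1$ and $y$, which belong to $M_1$. It is non-adjacent to $z_2,\ldots,z_t,v$, which belong to $C_{i_1}$. Therefore
\[
x,\ z_1,\ z_2,\ \ldots,\ z_t,\ v,\ y
\]
are, in order, the vertices of a rainbow hole of length $t+3>s$. This contradicts the fact that $(G,\phi)$ is bad, and completes the proof.
\end{proof}

\end{document}
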